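\documentclass[11pt,reqno]{amsart}
\usepackage[colorlinks]{hyperref}
\usepackage{amssymb}

\title[Partners of Enriques surfaces over arbitrary fields]{Twisted Fourier--Mukai partners of Enriques surfaces over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\renewcommand \O {\mathcal O}
\newcommand \C {\mathbb C}
\newcommand \Q {\mathbb Q}
\newcommand \Z {\mathbb Z}
\newcommand \cX {\mathcal X}
\newcommand \cY {\mathcal Y}
\newcommand \cP {\mathcal P}
\newcommand \m {\mathfrak m}
\renewcommand \phi \varphi

\DeclareMathOperator \Aut {Aut}
\DeclareMathOperator \Br {Br}
\DeclareMathOperator \Ext {Ext}
\DeclareMathOperator \Hom {Hom}
\DeclareMathOperator \Num {Num}
\DeclareMathOperator \Pic {Pic}
\DeclareMathOperator \Spec {Spec}
\DeclareMathOperator \rk {rk}
\DeclareMathOperator \spin {spin}

\newtheorem* {thm*} {Theorem}
\newtheorem {prop} {Proposition} [section]
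\theoremstyle{definition}
\newtheorem {rmk} [prop] {Remark}

\begin{document}

\begin{abstract}
Addington and Wray showed that a twisted complex Enriques surface is determined by its derived category, and Honigs, Lieblich, and Tirabassi extended this to algebraically closed fields of odd characteristic. We treat all fields. Given an Enriques surface $X$ and $\alpha \in \Br(X)$, at most seven surfaces $Y$ satisfy $D^b(X,\alpha) \cong D^b(Y,\beta)$ for some $\beta$, and only $X$ does if the Picard number is at least 7. Without twists there are at most two, and only one unless the lattice of Galois-invariant divisor classes is one of four. All these statements are sharp. The proof uses lifting to characteristic zero and root sublattices of $E_{10}$ modulo 2.
\end{abstract}

\maketitle

\section*{Introduction}

Smooth projective varieties $X$ and $Y$ over a field $k$ are \emph{twisted Fourier--Mukai partners} if there is a $k$-linear exact equivalence $D^b(X,\alpha) \cong D^b(Y,\beta)$ for some $\alpha \in \Br(X)$ and $\beta \in \Br(Y)$. When $X$ is a complex Enriques surface, such an equivalence forces $(X,\alpha) \cong (Y,\beta)$. This is due to Bridgeland and Maciocia \cite[Prop.~6.1]{bm} in the untwisted case and to Addington and Wray \cite{aw} in general. We show that the statement fails over other fields, even without twists, and find sharp bounds on its failure.

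\begin{thm*}
Let $X$ be an Enriques surface over any field $k$, and let $\alpha \in \Br(X)$. Let $N$ be the Galois-invariant part of $\Num(X_{\bar k})$, and $\rho$ its rank. Consider the smooth projective $k$-varieties $Y$ and the classes $\beta \in \Br(Y)$ with $D^b(X,\alpha) \cong D^b(Y,\beta)$.
\begin{enumerate}
\item[(a)] Up to isomorphism there are at most seven such $Y$, counting $X$.
\item[(b)] If $\rho \ge 7$, then $Y \cong X$.
\item[(c)] If $\alpha = 0$, then at most two $Y$ occur with $\beta = 0$, and only $X$ does unless $N$ is isomorphic to
\[ \langle 10 \rangle, \qquad \langle 30 \rangle, \qquad U(5), \qquad \text{or} \qquad \langle 2 \rangle \oplus \langle -8 \rangle. \]
\item[(d)] If $k$ is algebraically closed, then $(Y,\beta) \cong (X,\alpha)$.
\end{enumerate}
Over suitable number fields there are examples with seven $Y$, examples with $\rho = 6$ and six $Y$, and, for each lattice in \emph{(c)}, untwisted examples with two $Y$.
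\end{thm*}

\noindent In odd characteristic, (d) was proved by Honigs, Lieblich, and Tirabassi \cite[Thm.~1.1]{hlt}. In characteristic 2, Tirabassi \cite{tirabassi} showed that the derived category distinguishes the three kinds of Enriques surfaces. We know of no earlier bounds or examples over non-closed fields; for the analogous question about curves of genus one, see \cite{akw,stv}. Our simplest example has $N = \Z h$ with $h^2 = 10$, and the partner is a moduli space of sheaves with Mukai vector $(4,2h,5)$. Note that (a) and (b) count surfaces: we do not classify the classes $\beta$ over a non-closed field.

In \S\ref{lifting} we reduce to general Enriques surfaces in characteristic zero. In \S\ref{roots} we refine the Hodge-theoretic argument of \cite{aw} so that it is compatible with Galois descent, which leads to a count of embeddings of root lattices in $E_{10}$. The primitive embeddings are counted in \S\ref{primitive}, giving (b), (c), and (d), and the rest in \S\ref{imprimitive}, giving (a). The examples are in \S\ref{examples}.

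\section{Reduction to general surfaces} \label{lifting}

Lifting a kernel to characteristic zero and then specializing an isomorphism is the strategy of \cite{lo1,hlt}. We have to carry it out without enlarging the residue field, and in characteristic 2 without a K3 cover.

We use two standard facts. First, an Enriques surface over an algebraically closed field is either \emph{classical}, with $\omega$ of order 2, $H^1(\O) = H^2(\O) = 0$, and $\Br = \Z/2$; or it is \emph{non-classical}, in characteristic 2, with $\omega \cong \O$, $h^1(\O) = h^2(\O) = 1$, $\Pic^\tau$ infinitesimal, and $\Br = 0$. See \cite[\S\S1.1--1.2, esp.\ Thm.~1.2.17]{cdl}. Second, in a family of Enriques surfaces $\Pic^\tau$ is finite and flat of order 2, hence killed by 2, and $\Num = \Pic/\Pic^\tau$ is locally constant \cite[Cor.~4.3]{ehs}, \cite[\S4.2]{liedtke}. In particular twice any class extends over a complete local base, so formal families are algebraizable.

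Call an Enriques surface $X$ over a field $K$ of characteristic zero \emph{general} if the K3 cover of $X_{\bar K}$ has Picard number 10, and $\Aut(X_{\bar K})$ maps isomorphically onto the group of isometries of $\Num(X_{\bar K})$ that preserve the positive cone and are trivial mod 2. A very general complex Enriques surface has these properties \cite{bp}, and hence so does any surface lying over the generic point of the moduli stack.

\begin{prop} \label{reduction}
Let $(X,\alpha)$ be as in the theorem. There is a complete normal local domain $R$, with residue field $k$ and fraction field $K$ of characteristic zero, and a lift $(\cX,\alpha_R)$ of $(X,\alpha)$, with $\alpha_R = 0$ if $\alpha = 0$, such that:
\begin{enumerate}
\item $\cX_K$ is general and has the same lattice $N$ as $X$.
\item If $D^b(X,\alpha) \cong D^b(Y,\beta)$, then $Y$ is an Enriques surface, and $(Y,\beta)$ has a lift $(\cY,\beta_R)$ with $D^b(\cX_K,\alpha_K) \cong D^b(\cY_K,\beta_K)$. If $\beta = 0$, then $\cY_{\bar K}$ carries a twisted line bundle whose numerical class is Galois-invariant.
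\item If two such lifts have $\cY_K \cong \cY'_K$, then $Y \cong Y'$.
\end{enumerate}
\end{prop}

The proof occupies the rest of the section.

\subsection{The base}
Let $(R,\m)$ be the hull of the deformation functor of $X$ over a Cohen ring of $k$, or over $k$ itself in characteristic zero, and let $\cX$ be the versal family. Then $\Spec R$ is flat with regular fibers over the moduli stack of Enriques surfaces. That stack is smooth over $\Z$ wherever $H^2(T_X) = 0$. This vanishing fails only on a nowhere dense subset of the fiber in characteristic 2, and there $h^2(T_X) = 1$; see \cite[\S\S1 and 5]{liedtke} and \cite{esb}.

Thus $R$ is a quotient of a regular ring by at most one equation, and it is regular away from 2 and at the generic points of $R/2R$, where 2 is a uniformizer. By Serre's criteria, $R$ is a normal domain of characteristic zero and $R/2R$ is reduced. By flatness $\cX_K$ is general. Since $\Num$ is locally constant, (1) follows.

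\subsection{Brauer classes} \label{gerbes}
Because $H^3(\O_X) = 0$, a $\mathbb G_m$-gerbe representing $\alpha$ lifts to the formal completion of $\cX$. If $\alpha = 0$ we take the trivial lift. We check that any formal gerbe on a family of Enriques surfaces over $R$ is algebraizable.

It is enough to find a formal twisted perfect complex $F$ of positive rank. Indeed, $R\mathcal End(F)$ is then a derived Azumaya algebra whose perfect modules are the twisted perfect complexes. Grothendieck's existence theorem for perfect complexes \cite[Ch.~8]{lurie} respects tensor products, so it algebraizes this algebra and its modules, and the algebra determines a gerbe \cite{toen}. The same reasoning algebraizes twisted kernels on a product. We may look for $F$ after a finite flat extension of $R$ and push it forward, so we are free to make finite extensions of $k$.

If the closed fiber is classical, take a twisted vector bundle $F'$ on it, and let $F$ be the kernel of a general surjection onto the structure sheaf of many general points (compare the modifications in \cite{dejong}). A map $F \to F \otimes \omega$ extends to a map $F' \to F' \otimes \omega$ preserving a general hyperplane at each of these points. With enough points it must be scalar, hence zero because $H^0(\omega) = 0$. So $\Ext^2(F,F) = 0$, and $F$ lifts.

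If the closed fiber is non-classical, we may assume it has a twisted line bundle. The hull of this bundle is $R' = R[[t]]/(u)$ with $R'/\m R' = k[t]/t^2$, because $h^1(\O) = h^2(\O) = 1$ and $\Pic^\tau$ has length 2. By Weierstrass preparation $R'$ is finite and flat over $R$, as we wanted.

In either case, if the gerbe is trivial on the closed fiber over $k$ itself, then we get a twisted line bundle over a finite flat local extension $R'$ with residue field $k$. Its two pullbacks to the local ring $R' \otimes_R R'$ agree on the closed fiber, so they are numerically equivalent on every fiber. This will give the last sentence of (2).

\subsection{Lifting the kernel}
An equivalence $D^b(X,\alpha) \cong D^b(Y,\beta)$ has a kernel $\cP$ by \cite[Thm.~1.1]{cs}. Comparing Serre functors, we see that $Y$ is a surface and that $\omega_Y$ has the same order as $\omega_X$. The structure sheaves of the two diagonals have the same Ext algebra, whose Euler characteristic is $c_2$. So $Y$ is geometrically connected with $c_2 = 12$, and hence is an Enriques surface.

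Suppose that $(Y,\beta,\cP)$ has been lifted formally over $R/J$. By Nakayama's lemma the lifted kernel is a relative equivalence, so its $i$th self-Ext sheaf relative to $\cY$ is that of the diagonal, namely $\Lambda^i T_\cY$. Let $J^2 \subset J' \subset J$. \'Etale locally on $Y$, trivialize the gerbe and choose a smooth lift of $\cY$ to $R/J'$. The local obstructions to lifting the kernel glue to a class
\[ o \in H^0(\cY,\, \omega_\cY^{-1} \otimes J/J'). \]
If $o = 0$, then the local lifts of the kernel form a torsor under $T_\cY \otimes J/J'$, on which the infinitesimal automorphisms of the lift of $\cY$ act simply transitively. There are no negative Exts, and the only automorphisms of the kernel are units. So the local lifts glue to a lift of the triple, unique up to isomorphism. By this uniqueness, completeness of $R$, and Zorn's lemma, there is a minimal ideal $J$ over which the triple lifts formally. To prove (2) we must show that $J = 0$.

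Take $J' = \m J$. If $X$ is classical then $H^0(\omega_Y^{-1}) = 0$, so $J = \m J$ and we are done. Otherwise $o$ is an element of $J/\m J$, and it generates this space by minimality. So $J = (f)$. Suppose that $f \ne 0$.
\medskip

\noindent \emph{Claim 1}. $R/J$ is reduced, and all fibers of $\cX$ over it are non-classical.
\medskip

We have $J/J^2 \cong R/J$, so for $J' = J^2$ the obstruction is a section of $\omega_\cY^{-1}$ that trivializes it. An equivalence commutes with relative Serre functors, so $\omega_\cX$ is also trivial over $R/J$, and its fibers are non-classical. Moreover $H^2(\O)$, and hence $H^1(\O)$, is free of rank one over $R/J$. The latter is the Lie algebra of $\Pic^\tau$, which is killed by 2, so $2 = cf$ for some $c \in R$. If $x^2 \in (f)$ then $(cx)^2 \in (2)$, so $cx \in (2)$, so $x \in (f)$. This proves the claim.
\medskip

After a finite \'etale extension of $R$, we may assume that $\cY$ has a section over $R/J$ along which the gerbe is trivial, and that all numerical classes of twisted line bundles on $\cX$ are defined over $R$. Restricting the kernel to the section gives a twisted complex $E$ on $\cX_{R/J}$, say of rank $r$. Let $E_0$ be its restriction to the closed fiber.
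\medskip

\noindent \emph{Claim 2}. $\det E$ lifts to $R$.
\medskip

Over $\bar k$ we can trivialize $\alpha$ and $\beta$. By Riemann--Roch, $\chi(F,F) \equiv \rk F = \chi(\O_{\rm pt},F)$ mod 2 on an Enriques surface. As $E_0$ is the image of a point under an equivalence, we get $\chi(E_0,F) \equiv \rk F$ for all $F$. Taking $F$ of rank zero, we find that $r$ is even and that $c_1(E_0)$ is divisible by 2 in $\Num$.

By \S\ref{gerbes}, twisted line bundles exist fppf locally on $R$. So we can fix numerical classes of twisted line bundles $\ell_1, \ell_2$ such that $\ell_1^{r-2} \otimes \ell_2^2$ is numerically equivalent to $\det E$. This product does not depend on the local choice of $\ell_i$ in its class, since $\Pic^\tau$ is killed by 2. Thus it defines an $R$-point of the twisted Picard scheme. Over $R/J$ it differs from $\det E$ by a point of $\Pic^\tau(R/J)$, which is zero by Claim 1. The Picard stack is smooth over the Picard scheme, so the claim follows.
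\medskip

The obstruction to lifting $E$ over $R/\m J$ is the value of $o$ at our section, which is not zero. The trace carries it to the obstruction for $\det E$ by \cite{lo2}. But the trace $\Ext^2(E_0,E_0) \to H^2(\O)$ is an isomorphism, being dual to $H^0(\O) \to \Hom(E_0,E_0)$. This contradicts Claim 2. So $J = 0$, and (2) is proved.

\subsection{Specialization}
We use the following result of Liedtke and Matsumoto \cite[\S4]{lm}. Over a Henselian discrete valuation ring of characteristic zero with perfect residue field, two smooth proper models of a surface with numerically trivial canonical class are related by finitely many flopping contractions and their inverses. So when the residue field is algebraically closed, the birational map between them is an isomorphism away from finitely many $(-2)$-curves, and induces an isomorphism of closed fibers.

Let $\Gamma \subset \cY \times_R \cY'$ be the closure of the graph of an isomorphism $\cY_K \to \cY'_K$. Let $\eta$ and $\eta'$ be the generic points of $Y$ and $Y'$, and let $z \in \Gamma$ lie over $\eta$. Choose a complete discrete valuation ring $A$ with algebraically closed residue field that dominates $\O_{\Gamma,z}$, and apply the result above to $\cY_A$ and $\cY'_A$. The $(-2)$-curves are rigid and $\Aut(Y)$ is zero-dimensional, so both the curves and the isomorphism of closed fibers are defined over $\bar k$. The point $\eta$ is not in the image of the curves. Hence $z$ is the generic point of the image of the graph of an isomorphism $Y_{\bar k} \to Y'_{\bar k}$.

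In particular every such $z$ is algebraic over $\eta$ and maps to $\eta'$, so the fiber $\Gamma_\eta$ is finite. Since $\cY$ is normal, $\Gamma \to \cY$ is an isomorphism near $\eta$ by Zariski's main theorem. The same holds for $\eta'$. Thus $Y$ and $Y'$ are birational over $k$, and they are isomorphic because their canonical classes are nef. This proves (3). \qed

\section{From equivalences to root lattices} \label{roots}

In this section $X$ is a general Enriques surface over a field $K$ of characteristic zero. All the data in any one argument are defined over a finitely generated field, so we may assume $\bar K \subset \C$. By \cite{aw}, every partner $(Y,\beta)$ becomes isomorphic to $(X,\alpha)$ over $\bar K$. We first determine the isomorphisms $X_{\bar K} \to Y_{\bar K}$, and then ask when one of them is Galois-invariant.

Let $L$ be the even unimodular lattice of signature $(1,9)$, with $q(x) = x^2/2$. It has a basis of roots $r_0, \dotsc, r_9$, where $r_1, \dotsc, r_9$ form a chain and $r_0$ is joined to $r_3$. Their reflections generate the group of isometries preserving the positive cone. We write $\bar L = L/2L$; the map $O(L) \to O(\bar L,q)$ is surjective \cite{bp}. Root lattices are negative definite, and $U$ is the hyperbolic plane.

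\subsection{The Mukai lattice}
Let $\pi\colon \tilde X \to X_{\bar K}$ be the K3 cover and $\tau$ its involution. If $\alpha_{\bar K} = 0$, let $\Lambda_X$ be the numerical Grothendieck group of $(X_{\bar K},\alpha)$ with the pairing $-\chi$, and let $e$ be the class of a point. If $\alpha_{\bar K} \ne 0$, let $\Lambda_X$ consist of the rational numerical classes whose pullback to $\tilde X$ is integral, and let $e$ be half the class of a point.

In both cases $\Lambda_X$ is unimodular of rank 12, and $e$ is primitive, isotropic, and \emph{characteristic}, meaning that $e.x \equiv x^2$ mod 2 for all $x$. Moreover $c_1$ identifies $e^\perp/e$ with $L_X := \Num(X_{\bar K}) \cong L$. In the first case this is Riemann--Roch. In the second, let $B$ be the B-field of \cite[\S2.2]{aw}. By \cite[Prop.~1.4]{hs}, $\pi^*$ identifies $\Lambda_X(2)$ with the invariant lattice of $e^B \tau^* e^{-B}$ in $H^*(\tilde X,\Z)$, and the assertions can be read off from the description of that lattice in \cite[\S2.4]{aw}.

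The Galois group acts on $\Lambda_X$ through a finite group. An equivalence lifts to the K3 covers \cite[Prop.~2.1]{aw}, so it induces an equivariant isometry $\phi\colon \Lambda_X \to \Lambda_Y$. A characteristic vector is unique mod 2, and $\bar L_X = \bar e^\perp/\bar e$. Thus $\phi$ induces an isomorphism $\bar\phi\colon \bar L_X \to \bar L_Y$, which preserves $q$.

\begin{prop} \label{torelli}
Isomorphisms $X_{\bar K} \to Y_{\bar K}$ correspond bijectively to isometries $g\colon L_X \to L_Y$ that preserve the positive cones and lift $\bar\phi$.
\end{prop}
\begin{proof}
Such a $g$ exists, and since $X$ is general it is enough to show that it comes from an isomorphism. Write $H^2(\tilde X,\Z) = L \oplus L \oplus U$, where $\tau^*$ exchanges the first two summands and negates the third, and similarly for $\tilde Y$. For $D \in L$ put $D_\pm = (D,\pm D,0)$, so that $D_+ = \pi^* D$. Then $H^2$ is generated by the eigenlattices $H^2_\pm$ and the classes $\frac12(D_+ + D_-)$.

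The B-field lies in $U_\Q$; we take $B = 0$ if $\alpha_{\bar K} = 0$. Let $\tilde\phi$ be the isometry of $H^*(-,\Z)$ induced by the lifted equivalence. By \cite[Prop.~6.1]{bm} and \cite[\S\S2.3--2.4]{aw}, the map $\psi = e^{-B} \tilde\phi e^B$ restricts to an integral Hodge isometry of $H^2_-$. Now
\[ \tilde\phi(0,D_-,0) = (0,\psi D_-,*), \qquad \tilde\phi(0,D_+,0) \equiv (0,(gD)_+,*) \pmod 2, \]
the first because $B.D_- = 0$ and the second because $g$ lifts $\bar\phi$. As $D_+ \equiv D_-$, we get $\psi D_- \equiv (gD)_+$. So $g \oplus \psi$ extends to a Hodge isometry of $H^2(-,\Z)$ commuting with $\tau^*$. It preserves ample classes because there are no algebraic $(-2)$-classes, and we conclude by the Torelli theorem.
\end{proof}

\subsection{Cusps}
Fix $(X,\alpha)$, write $\Lambda = \Lambda_X$, and identify $L_X$ with $L$. Let $G \subset O(\Lambda)$ be the image of the Galois group, and let $T = (\Lambda^G)^\perp$. Then $T$ embeds in $L$ with orthogonal complement $N$. As $N$ contains an ample class, $T$ is negative definite, of rank $10-\rho$.

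By a \emph{cusp} we mean a primitive, isotropic, characteristic vector of $\Lambda$ that is fixed by $G$; compare the count of twisted partners of K3 surfaces in \cite{ma}. A partner gives the cusp $\phi^{-1}(e)$. For any cusp $v$, the lattice $v^\perp/v$ is even and unimodular, and its reduction mod 2 is canonically $\bar L$. Choose an isometry $v^\perp/v \cong L$ lifting this identification. Since $T \subset v^\perp$, we get an embedding
\[ \iota_v\colon T \to L. \]
All these embeddings are congruent mod $2L$.

\begin{prop} \label{bds}
$T$ is a root lattice, and $G$ lies in its Weyl group $W(T)$. For any cusp $v$, the saturation $P$ of $\iota_v(T)$ is conjugate under $O(L)$ to the span of some of the $r_i$. Either $T = P$, or $T$ is obtained by replacing the unique component of $P$ of type $D$ or $E$ with one of the following sublattices, whose quotient is cyclic of order $n$:
\[ \begin{array}{c|l}
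n & \\ \hline
2 & D_a + D_b \subset D_{a+b} \ (a,b \ge 2), \quad A_5 + A_1 \subset E_6, \\
  & A_7,\ D_6 + A_1 \subset E_7, \quad D_8,\ E_7 + A_1 \subset E_8 \\
3 & 3A_2 \subset E_6, \quad A_5 + A_2 \subset E_7, \quad A_8,\ E_6 + A_2 \subset E_8 \\
4 & 2A_3 + A_1 \subset E_7, \quad A_7 + A_1,\ D_5 + A_3 \subset E_8 \\
5 & 2A_4 \subset E_8 \\
6 & A_5 + A_2 + A_1 \subset E_8.
\end{array} \]
Here $D_2 = 2A_1$ and $D_3 = A_3$. If $v.w = 1$ for some $w \in \Lambda^G$, then $T = P$.
\end{prop}
\begin{proof}
Let $G$ act on $L$ via $v^\perp/v$. The stabilizer of a general positive vector in $P^\perp$ is conjugate to a finite group generated by some of the reflections in the $r_i$. It contains $G$ and fixes $P^\perp$, so its fixed lattice is exactly $P^\perp$. Thus $P$ is as described, and $G \subset W(P)$.

Identify $T_\Q$ with $P_\Q$, choose $w \in \Lambda$ with $v.w = 1$, and let $b$ be the orthogonal projection of $w$ to $T_\Q$. An element $x \in P$ lifts to some $x + \lambda v \in \Lambda$, and it lies in $T$ exactly when $\lambda \in \Z$. Pairing with $w$, we find
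\begin{equation} \label{Tb}
T = \{ x \in P : x.b \in \Z \}.
\end{equation}
If $w \in \Lambda^G$ then $b = 0$ and $T = P$.

For $g \in G$ we have $gb - b = gw - w \in P$. Stabilizers of points in the affine Weyl group $P \rtimes W(P)$ are generated by reflections, so $G$ lies in the group generated by the reflections in the roots of $T$. As $G$ has no invariants in $P$, these roots span $P_\Q$. Hence in each component of $P$, the point $b$ is a vertex of an alcove. In type $A$ every vertex is a weight, and imposes no condition in \eqref{Tb}. At most one component is not of type $A$. There we may assume that $b$ is zero or $\varpi/n$, where $\varpi$ is a fundamental weight and $n$ is the coefficient of its simple root in the highest root. Then \eqref{Tb} is spanned by the highest root and the other simple roots. The possibilities are those of Borel and de Siebenthal \cite{bds}, listed above.
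\end{proof}

A \emph{sign change} of a root lattice is an isometry that is $\pm1$ on each irreducible component. Call two embeddings $\iota,\iota'$ in $L$ \emph{equivalent} if $\iota' = g \iota \epsilon$, where $\epsilon$ is a sign change and $g \in O(L)$ is trivial mod 2.

\begin{prop} \label{criterion}
Let $Y$ and $Y'$ be twisted partners of $(X,\alpha)$, with cusps $v$ and $v'$. If $\iota_v$ and $\iota_{v'}$ are equivalent, then $Y \cong Y'$ over $K$. The converse holds if $G = W(T)$.
\end{prop}
\begin{proof}
By Proposition \ref{torelli} and Galois descent, $Y \cong Y'$ if and only if some $g \in O(L)$, trivial mod 2, intertwines the two actions of $G$. (The positive cones can be matched by replacing $g$ with $-g$.) This means that $g$ carries $\iota_v(T_\Q)$ to $\iota_{v'}(T_\Q)$ and that $\iota_{v'}^{-1} g \iota_v$ commutes with $G$. The isometries of $T_\Q$ commuting with $W(T)$ are exactly the sign changes.
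\end{proof}

\section{Primitive embeddings} \label{primitive}

Parts (b), (c), and (d) of the theorem will follow from:

\begin{prop} \label{prim}
Let $P \subset L$ be a definite lattice spanned by some of the $r_i$, and let $N = P^\perp$. The primitive embeddings $P \to L$ that are congruent mod $2$ to the inclusion form one equivalence class, except in the following cases, where they form two:
\[ \begin{array}{c|cccc}
P & A_9 & A_5 + A_4 & 2A_4 & A_7 + A_1 \\ \hline
N & \langle 10 \rangle & \langle 30 \rangle & U(5) & \langle 2 \rangle \oplus \langle -8 \rangle.
\end{array} \]
\end{prop}

Indeed, pass to $\cX_K$ by Proposition \ref{reduction}. If $\rho \ge 7$, then $T$ has rank at most 3, so every $\iota_v$ is primitive by Proposition \ref{bds}. If $\alpha = \beta = 0$, then $\iota_e$ and $\iota_v$ are primitive by the last sentences of Propositions \ref{reduction}(2) and \ref{bds}. So Propositions \ref{criterion} and \ref{prim} give (b) and (c).

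If $k$ is algebraically closed, then $\rho = 10$, so $Y \cong X$. Since $\Br(X)$ has order at most 2, by symmetry it remains to see that $\alpha = 0$ implies $\beta = 0$. If $\alpha = 0$ then $\beta_{\bar K} = 0$ by \cite{aw}. Choose a discrete valuation ring $A$ dominating $R$ over whose fraction field $\beta_R$ vanishes. As $\cY_A$ is regular, $\beta_A = 0$. So $\beta$ vanishes over an extension of the algebraically closed field $k$, and hence $\beta = 0$. This gives (d).

We prove Proposition \ref{prim} separately according to $\rho = \rk N$.

\subsection{Rank at least three}
We use strong approximation, keeping track of determinants and spinor norms in the manner of Miranda and Morrison \cite{mm}. The reflection in $x$ has spinor norm $q(x)$, and subscripts $p$ denote $p$-adic completions.

Let $\iota$ be the inclusion and $\iota'$ another embedding. By Witt's theorem over local rings \cite[\S4]{kneser}, there are $g_p \in O(L_p)$ with $g_p \iota = \iota'$. We can take $g_2 \equiv 1$ mod 2, by successive approximation: if $\iota' = \iota + 2^j \delta$ with $j \ge 1$, then the form $\iota x . \delta y$ is alternating mod 2, so $\delta$ extends mod 2 to an element of the Lie algebra of the smooth group scheme $O(L,q)$. Then $\det g_2 = 1$, and all the $\spin g_p$ are units.

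Suppose we can arrange that $\det g_p = 1$ and $\spin g_p = u$ for all $p$, with a fixed $u = \pm1$. Choose $g \in O(L_\Q)$ with $g\iota = \iota'$. Since $N$ is indefinite of rank at least 3, we can modify $g$ by $O(N_\Q)$ so that $\det g = 1$ and $\spin g = u$ \cite[101:8]{omeara}. We may take $g_p = g$ for almost all $p$. Now $g^{-1} g_p$ lies in the spinor kernel of $N \otimes \Q_p$. Strong approximation \cite[104:4]{omeara} gives $h \in O(N_\Q)$ such that $gh$ lies in $O(L)$ and is trivial mod 2, so $\iota'$ is equivalent to $\iota$.

Let $l_p$ be the number of generators of the $p$-part of $P^*/P \cong N^*/N$. If $p$ is odd and $l_p \le \rho - 2$, then $N_p$ has a unimodular summand of rank 2, whose reflections let us change $\det g_p$ and $\spin g_p$ at will. Since $\rk P \le 7$, this applies to all $p \ge 5$. We are left with
\[ (\spin g_2,\ \det g_3,\ \spin g_3) \in (\Z/8)^* \times \{\pm1\} \times \{\pm1\}. \]
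It is enough to show that this group is generated by $(-1,1,-1)$ and the changes we can make. Apart from the reflections just mentioned, there are two kinds.

First, for $x,y \in N$, conjugation by $1 + 2xy$ in the Clifford algebra is an isometry of $L_2$ that fixes $P$ and is trivial mod 2. Its spinor norm is
\[ 1 + 2\,x.y + 4\,q(x)q(y). \]
If some $x.y$ is odd, then using $\pm x$ we get $(3,1,1)$ and $(7,1,1)$. If all $x.y$ are even, we get $(5,1,1)$, unless $\frac12 x.y \equiv q(x)q(y)$ mod 2 for all $x,y$. In that event the form $\frac12 x.y$ has rank at most one mod 2, so $P^*/P$ contains $(\Z/4)^2$. Then $P$ has two components $A_3$, and $l_3 = 0$.

Second, we can compose $\iota'$ with the sign change on a component $A_m$. To extend this sign change to $L_p$, take $-1$ on a unimodular sublattice $M$ and $1$ on $M^\perp$. If $p \nmid m+1$ we use $M = A_m$. Otherwise we adjoin a vector $w$ that pairs to 1 with an end vertex of $A_m$ and to 0 with the other simple roots of $P$. This extension is trivial mod 2, and has determinant $(-1)^{\rk M}$ and spinor norm $\det M/2^{\rk M}$. The Gram determinants involving $w$ are $-2w^2-1$, $3w^2+2$, and $-4w^2-3$ for $m = 1,2,3$. So we get the changes
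\[ A_1\colon (3 \text{ or } 7,\,-1,\,-1), \qquad A_2\colon (3,\,-1,\,1), \qquad A_3\colon (5,\,-1,\,1). \]

Thus $(5,1,1)$ is always available, and we are done if $l_3 \le \rho-2$. Otherwise $P$ is $3A_2$, or has rank 7 and $l_3 \ge 2$; either way it has a component $A_2$. If some $x.y$ is odd, the sign change on $A_2$ completes a set of generators. If not, then $l_2 = \rho$, which forces $P = 2A_2 + 3A_1$, and the sign changes on $A_1$ and $A_2$ complete a set of generators.

\subsection{Rank at most two: conjugacy}
We first check that any two primitive embeddings of $P$ differ by $O(L)$ and a sign change. As in the proof of Proposition \ref{bds}, the image of such an embedding is conjugate to the span of a subdiagram.

For $\rho = 1$ we delete one vertex $i$, and $N$ is generated by the dual basis vector $\varpi_i$:
\[ \begin{array}{c|l|c||c|l|c}
i & P & \varpi_i^2 & i & P & \varpi_i^2 \\ \hline
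0 & A_9 & 10 & 5 & D_5 + A_4 & 20 \\
1 & D_9 & 4 & 6 & E_6 + A_3 & 12 \\
2 & A_8 + A_1 & 18 & 7 & E_7 + A_2 & 6 \\
3 & A_6 + A_2 + A_1 & 42 & 8 & E_8 + A_1 & 2 \\
4 & A_5 + A_4 & 30 & & &
\end{array} \]
These types are distinct, and in each case $O(P)$ is generated by $W(P)$ and sign changes, so the assertion holds. Let $\sigma_i \in O(L)$ be minus the longest element of the Weyl group of the $i$th subdiagram. It reverses each component of type $A$, acts by the non-trivial symmetry on $D_5$, $D_9$, and $E_6$, and fixes the vertices of $E_7$ and $E_8$.

For $\rho = 2$ we move between subdiagrams using the $\sigma_i$, as in \cite{bh}. In the table below, a string $abc\dotsb$ means that $P$ is obtained by deleting $\{a,b\}$, or $\{b,c\}$, and so on, and that $\sigma_b$ exchanges $a$ and $c$. All 45 pairs appear. We write $\Delta = |\det P|$; the last column is for \S\ref{mod2}.
\[ \begin{array}{l|l|c|l}
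P & \text{string} & \Delta & Q \\ \hline
A_8 & 9012 & 9 & \\
A_7 + A_1 & 9208 & 16 & \\
A_6 + A_2 & 307 & 21 & \\
A_6 + 2A_1 & 1328 & 28 & 2A_1 \\
A_5 + A_3 & 1406 & 24 & D_6 \subset D_9 \\
A_5 + A_2 + A_1 & 93427 & 36 & D_6 \subset E_7 \\
2A_4 & 9450 & 25 & \\
A_4 + A_3 + A_1 & 84625 & 40 & D_2 \subset D_5 \\
A_4 + 2A_2 & 47 & 45 & \\
A_4 + A_2 + 2A_1 & 538 & 60 & 2A_1 \\
A_3 + 2A_2 + A_1 & 637 & 72 & D_6 \subset E_7 \\
D_4 + A_4 & 15 & 20 & D_4 \\
D_5 + A_3 & 9561 & 16 & D_4 \subset D_9 \\
D_5 + A_2 + A_1 & 758 & 24 & D_6 \subset E_7 \\
D_6 + A_2 & 17 & 12 & D_6 \\
D_7 + A_1 & 18 & 8 & D_2 \subset D_9 \\
D_8 & 19 & 4 & D_8 \\
E_6 + A_2 & 769 & 9 & \\
E_6 + 2A_1 & 68 & 12 & 2A_1 \\
E_7 + A_1 & 879 & 4 & E_7 + A_1 \\
E_8 & 89 & 1 &
\end{array} \]
Each type has a single string, so isomorphic subdiagrams are conjugate. Modulo $W(P)$ and sign changes, $O(P)$ consists of exchanges of repeated components and symmetries of $D_4$, $D_6$, and $D_8$. These are realized by $\sigma_0$ for $2A_4$; by $\sigma_1$ for $A_6 + 2A_1$, $D_6 + A_2$, and $D_8$; by $\sigma_4$ for $A_4 + 2A_2$; by $\sigma_5$ for $A_4 + A_2 + 2A_1$; by $\sigma_6$ for $A_3 + 2A_2 + A_1$ and $E_6 + 2A_1$; and by $\sigma_1$ and $\sigma_5$ for $D_4 + A_4$. So the assertion holds here too.

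\subsection{Rank at most two: reduction mod 2} \label{mod2}
Let $Z \subset O(L)$ consist of the isometries that act on $P$ by a sign change, and let $H \subset O(\bar L,q)$ be the pointwise stabilizer of $\bar P$. By the previous step, the number of equivalence classes is the index of the image $\bar Z$ in $H$.

We describe $H$ by Wall's parametrization \cite[Ch.~11]{taylor}. Its elements $g$ correspond bijectively to subspaces $S = (1-g)\bar L \subset \bar N$ equipped with a non-degenerate bilinear form $\theta$ satisfying $\theta(x,x) = q(x)$. The parity of $\dim S$ is a homomorphism, and it is odd on reductions of isometries with determinant $-1$. For $\rho \le 2$, the odd elements are the transvections $t_u$ with $u \in \bar N$ and $q(u) = 1$. The even subgroup is trivial if $\rho = 1$. If $\rho = 2$, it has order 1, 3, or 2, according as $\Delta \equiv 1$ mod 8, $\Delta \equiv 5$ mod 8, or $\Delta$ is even.
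\medskip

\noindent \emph{Odd elements}. If $P$ lies in the $i$th subdiagram of rank 9 for some $i \in \{2,3,7,8\}$, then that subdiagram has a component $A_1$ or $E_7$, whose longest element is an odd element of $Z$. For $A_5 + A_3$ we use the reflection in the root of $E_6$ orthogonal to $A_5$. If the deleted vertices all lie in $\{1,5,6,9\}$ and $\det P$ is even, then $q$ vanishes on $\bar N$, and $H$ has no odd elements. This leaves only $A_9$, $A_5 + A_4$, and $2A_4$.
\medskip

\noindent \emph{Even elements}. Let $\rho = 2$. If $\Delta$ is even and $P \ne A_7 + A_1$, the table gives a primitive root lattice $Q$ of even rank with $-1 \in W(Q)$, such that every component of $P$ lies in $Q$ or $Q^\perp$. It is either a sum of components of $P$, or the complement of $A_1$ in $E_7$, or a summand of $D_a + D_b \subset D_{a+b}$. Then $-1 \in W(Q)$ is an even element of $Z$, and it is non-trivial mod 2 because $Q$ is not unimodular.

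If $\Delta = 21$ or $45$, the unit $\xi = \frac12(5 + \sqrt{21})$ or $\frac12(7 + \sqrt{45})$ acts as an automorph of the binary form $N$, of order 3 mod 2. Since $\xi - \xi^{-1} = \sqrt\Delta$ maps $N^*$ into $N$, the square $\xi^2$ is trivial on $N^*/N$ and extends to an element of $Z$.
\medskip

Thus $\bar Z = H$ outside the four exceptional cases. For $A_9$ and $A_5 + A_4$, an element of $Z$ is $\pm1$ on $N$, hence on $P^*/P$, hence on $L$. The same holds for $2A_4$: here $N = U(5)$ has isometry group $\{\pm1, \pm\sigma_0\}$, and $\sigma_0$ exchanges the two summands of $P^*/P$. In these three cases $\bar Z = 1$ and $|H| = 2$.

For $A_7 + A_1 \subset E_8 + A_1$ we have $N = \langle 2 \rangle \oplus \langle -8 \rangle$. Its four isometries are induced by $\pm1$ and $\pm\sigma_8$, which are trivial mod 2. An element of $Z$ that is trivial on $N$ is trivial on $A_7^*/A_7$, so it is the identity or the reflection in $A_1$. Thus $|\bar Z| = 2$ and $|H| = 4$. This proves Proposition \ref{prim}. \qed

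\begin{rmk} \label{missing}
In each exceptional case, some transvection $t_u \in H$ is not in $\bar Z$.
\end{rmk}

\section{Imprimitive embeddings} \label{imprimitive}

By Propositions \ref{reduction} and \ref{criterion}, part (a) of the theorem comes down to:

\begin{prop} \label{seven}
The embeddings $\iota_v$ fall into at most seven equivalence classes.
\end{prop}
\begin{proof}
Regard the saturation $P$ of $\iota_v(T)$ as an overlattice of $T$, of index $n$. The common reduction $T/2T \to \bar L$ is injective exactly when $n$ is odd, so the parity of $n$ does not depend on $v$. If $n > 1$, then $P$ is not one of the exceptions in Proposition \ref{prim}. So the class of $\iota_v$ is determined by $P$ and the map $P/2P \to \bar L$, and we count these data up to sign changes of $T$.

Inspecting the discriminant forms in Proposition \ref{bds}, we see that for $n \ge 3$ the overlattice is determined, up to sign change, by the set of components of $T$ that get enlarged.

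Suppose that $n$ is odd. Then the map $P/2P \to \bar L$ is already determined. Since $\rk T \le 9$, there are at most four ways to choose the components, the maximum being for $4A_2$. With at most two classes for $n = 1$, we get at most six.

Now suppose that $n$ is even. The kernel of $T/2T \to \bar L$ is generated by one element $t$, and every $P$ contains $T + \Z \frac t2$. So there is at most one $P$ with $n = 2$. Let $V \subset \bar L$ be the image of $T$. For a given $P$, the map $P/2P \to \bar L$ is determined by the image $y$ of a vector generating $P/T$. If $y_0$ is one value that occurs, then all others satisfy
\begin{equation} \label{candidates}
y \in y_0 + V^\perp, \qquad q(y) = q(y_0), \qquad y \notin V.
\end{equation}
We count the solutions, and their orbits under the sign changes preserving $P$, in three groups of cases.
\medskip

\noindent \emph{Case 1}. Suppose $T$ has a component $A_1 = \Z r$ with $r.y_0$ odd. Then $V^\perp = \bar N \oplus \langle r \rangle$, where $N = P^\perp$. The solutions are $y_0 + z$ and $y_0 + z + r$ with $z \in \bar N$ and $q(z) = 0$, and the sign change on any such component adds its root to $y$. This gives:
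\[ \begin{array}{r@{\ \subset\ }l|l|c|c}
T & P & N & \text{solutions} & \text{orbits} \\ \hline
4A_1 & D_4 & U + D_4 & 48 & 6 \\
A_3 + 2A_1 & D_5 & U + A_3 & 24 & 6 \\
A_5 + A_1 & E_6 & U + A_2 & 12 & 6 \\
2A_3 + A_1 & E_7 & U + A_1 & 8 & 4 \\
2A_3 + 2A_1 & E_7 + A_1 & \langle 2 \rangle + A_1 & 4 & 2 \\
A_7 + A_1 & E_8 & U & 6 & 3 \\
A_5 + A_2 + A_1 & E_8 & U & 6 & 3 \\
A_5 + A_2 + A_1 & E_6 + A_2 & U(3) & 6 & 3
\end{array} \]

\noindent \emph{Case 2}. For $A_7 \subset E_7$ and $2A_3 \subset D_6$, choose the generator in the radical of $P/2P$, with $q(y) = 1$. For $A_7$, the space $V \cong A_6/2A_6$ is non-degenerate and split. So $V^\perp$ is a split quadratic space of dimension 4, which has six vectors with $q = 1$. For $2A_3$, the space $V$ is the sum of two copies of $A_2/2A_2$ and a singular radical $\langle z \rangle$, where $z = (2,0,\dotsc,0)$ in the usual coordinates on $D_6$. The sign change on either $A_3$ adds $z$ to $y = (1,\dotsc,1)$, and $V^\perp/z$ is again split of dimension 4. So there are six orbits in both cases.

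If we add a component $A_1 = \Z r$ to $T$ and $P$, then $y$ must be orthogonal to $r$ and different from it in this 4-dimensional space. This leaves three orbits.
\medskip

\noindent \emph{Case 3}. For $T = D_5 + A_3$, the space $V^\perp$ has dimension 3 and contains the singular vector $z = (2,0,\dotsc,0) \in V$. If $P = D_8$, take $y_0 = (1,\dotsc,1)$. Then $y \in V^\perp \setminus \langle z \rangle$, and a sign change adds $z$, so there are at most three orbits. If $P = E_8$, then $y.z = 1$, so $q(y+z) \ne q(y)$ and there are four solutions.
\medskip

We can now add up. Suppose only $n = 2$ occurs. Then $P$ has a primitive sublattice $P'$ such that $T \cap P' \subset P'$ is one of the five pairs with six orbits above, and every sign change of $T \cap P'$ extends to one of $T$. For $D_a + D_b$, replace $a$ and $b$ with $\min(a,3)$ and $\min(b,3)$. For $D_6 + A_1$ and $E_7 + A_1$, take an $E_6$ containing the $A_1$. For $D_8 \subset E_8$, take the $E_7$ where the coordinates sum to zero. Since $P = T + P'$, restriction to $P'$ shows that there are at most six classes.

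Suppose $n = 4$ or $6$ occurs. If $T$ has no components beyond those listed in Proposition \ref{bds}, then the possible overlattices and the resulting bounds are
\[ \begin{array}{l|l|c}
T & P & \text{classes} \\ \hline
2A_3 + A_1 & D_6 + A_1,\ E_7 & 3 + 4 \\
A_7 + A_1 & E_7 + A_1,\ E_8 & 3 + 3 \\
D_5 + A_3 & D_8,\ E_8 & 3 + 4 \\
A_5 + A_2 + A_1 & E_6 + A_2,\ E_8 & 3 + 3.
\end{array} \]
Otherwise $T$ has one more component, which is $A_1$, or possibly $A_2$ in the first row. Then the overlattice of index 2 is not the span of a subdiagram, so it does not occur. If $T$ has only one component $A_1$, there is one $P$ up to sign change, and restriction to its $E$ component gives at most four classes. If $T$ has two components $A_1$, there are at most two $P$, each giving at most three classes by Case 1.
\end{proof}

\section{Sharpness} \label{examples}

We construct the examples over finitely generated fields, and then specialize them to number fields.

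\subsection{Prescribing the Galois action}
Let $T \subset P \subset L$ be any pair as in Proposition \ref{bds}, cut out by $b \in P_\Q$ as in \eqref{Tb}. We claim that it arises from a general Enriques surface $X$ over a finitely generated field $K$, with a rational point, with $\alpha_{\bar K} = 0$, and with $G = W(T)$.

Choose a positive vector $h \in P^\perp$. By the Torelli theorem, the moduli space of unnodal complex Enriques surfaces with a marking $\Num \cong L$ preserving positive cones is irreducible. So for the generic surface embedded by $|4h|$, the Galois group acts on $L$ through the whole stabilizer of $h$. Pass to the fixed field of $W(T)$, and then to the function field of the surface to get a rational point. If $T = P$, take $\alpha = 0$.

In general, the cocycle $g \mapsto gb - b$ defines a class in $H^1(K,L)$. The obstruction to lifting it to $H^1(K,\Pic X_{\bar K})$ lies in $H^2(K,\Z/2)$, and we kill it by passing to the function field of a Severi--Brauer variety. Since $X$ has a rational point, the lift comes from a geometrically trivial $\alpha \in \Br(X)$. The function field extensions do not change the Galois action on $L$, and \eqref{Tb}, with $\pm w$ the class of a twisted line bundle, gives the claim.

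\subsection{Realizing cusps}
Trivialize $\alpha$ over $\bar K$. Then $\Lambda$ consists of the Mukai vectors $(r,D,s)$ with $r \in \Z$, $D \in L$, and $s \in \frac r2 + \Z$, with square $D^2 - 2rs$, and $e = (0,0,1)$.

\begin{prop} \label{moduli}
Every cusp $v$ of positive rank comes from a twisted partner of $(X,\alpha)$, which is a moduli space of stable sheaves of class $v$.
\end{prop}
\begin{proof}
Since $v \equiv e$ mod $2\Lambda$, we have $v = (2a,2D,s)$ with $a + s$ odd. Thus $v = \pi_* \tilde v$, where $\tilde v = (a,\pi^* D,s)$ is primitive and isotropic. Fix a polarization $h$ over $K$, and define stability by the twisted Hilbert polynomial $\chi(v,F(mh))$, which is Galois-invariant, and likewise on $\tilde X$.

A proper stable factor of a semistable sheaf of class $\tilde v$ would be orthogonal to $\tilde v$, and would have square $-2$ by the Hodge index theorem. But the intersection form on $\Pic \tilde X$ is that of $L(2)$. So a $(-2)$-class has odd components in $H^0$ and $H^4$, and pairs oddly with $\tilde v$. Thus all semistable sheaves of class $\tilde v$ are stable. By theorems of Mukai and Yoshioka (see \cite[\S6]{bama}), their moduli space $\tilde Y$ is non-empty and is a K3 surface.

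The involution $\tau^*$ acts freely on $\tilde Y$, since an invariant simple sheaf would descend to a sheaf of class $v/2$. So for $F \in \tilde Y$, the sheaf $E = \pi_* F$ is stable, with $E \otimes \omega \cong E$, and
\[ \Ext^*(\pi_* F, \pi_* F') = \Ext^*(F \oplus \tau^* F, F'). \]
It follows that $\tilde Y/\tau^*$ is a connected component of the moduli space of stable sheaves of class $v$. It consists of all those with $E \otimes \omega \cong E$, so it descends to a component $Y$ of the moduli space of $\alpha$-twisted sheaves over $K$. Distinct points have no Exts between them, so the twisted universal sheaf gives an equivalence by \cite[Thm.~3.2.1]{caldararu}, which may be applied over $\bar K$.
\end{proof}

\subsection{Two untwisted partners}
Let $T = P$ be one of the exceptions in Proposition \ref{prim}, and let $\alpha = 0$. By Remark \ref{missing}, choose $u \in N$ with $q(u)$ odd and $t_u \notin \bar Z$. The reflection in the root $(2,\,u,\,\frac12(q(u)+1)) \in \Lambda^G$ fixes $T$, induces $t_u$ on $\bar L$, and takes $-e$ to the cusp
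\[ v = (4,\,2u,\,q(u)). \]
So $\iota_v$ is not equivalent to $\iota_e$, and the partner $Y$ is not isomorphic to $X$ by Proposition \ref{criterion}. Now $\chi(\O_X,v) = q(u) + 2$ is odd, while $\chi(\O_x,v) = 4$ for a rational point $x$. Hence the moduli space is fine and $\beta = 0$.

\begin{rmk}
It can also happen that $\alpha = 0$ and $\beta \ne 0$. Take $T = P = A_8 + A_1$, so $N = \Z h$ with $h^2 = 18$. The cusp $v = (6,2h,6)$ has $v.\Lambda^G = 3\Z$, so every $\beta$-twisted complex on $Y$ has rank divisible by 3.
\end{rmk}

\subsection{Six and seven twisted partners}
Take $4A_1 \subset D_4$, for which $\rho = 6$, or $2A_3 + A_1 \subset E_7$. In both cases $N$ contains a hyperbolic plane $U = \langle f_1,f_2 \rangle$, which we lift to $\Lambda^G$. In the second case the cusp $e + 2f_1$ pairs to 2 with $f_2$, so its index $n$ divides 2. As $n$ is even, its overlattice is $D_6 + A_1$. So each of the overlattices $D_4$, $E_7$, and $D_6 + A_1$ occurs. We will show that every solution of \eqref{candidates} occurs too.

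Since $T/2T \to \bar L$ is not injective, $T$ contains a characteristic vector of $\Lambda$. So $\Lambda^G$ is even and maps onto $V^\perp$. For $m \in \Lambda^G$ orthogonal to $U$, the Eichler transformations
\[ x \mapsto x + (x.f_i)\,m - \bigl(x.m + q(m)\,x.f_i\bigr) f_i \]
are isometries of $\Lambda$ fixing $T$, as is the reflection exchanging $f_1$ and $f_2$. They permute the cusps with a given overlattice, and act on $y$ by the same formulas.

This action is transitive on the solutions of \eqref{candidates}. Indeed, if $y$ is orthogonal to $\bar U$, then $y.m = 1$ for some $m$ because $y \notin V$. So we can always reach $y.f_1 = 1$. Then the transformations with $i = 1$ move the component of $y$ in $\bar U^\perp$ by any element of $V^\perp \cap \bar U^\perp$, and the remaining coordinate is determined by $q(y)$.

Finally, the isometries of $\Lambda$ that fix $T$ and are trivial mod 2 do not change the class of $\iota_v$. They form a subgroup of finite index in $O(\Lambda^G)$, which acts irreducibly on $\Lambda^G_\Q$ by Borel's density theorem. So every class contains a cusp of non-zero rank, which we may take to be positive. By Propositions \ref{moduli} and \ref{criterion} and the counts in \S\ref{imprimitive}, there are exactly 6 partners in the first case and $3 + 4 = 7$ in the second.

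\subsection{Number fields}
Spread out one of these examples, with its K3 cover, partners, and kernels, over a smooth connected $\Q$-scheme $S$ with function field $K$. By Hilbert irreducibility for $\ell$-adic representations \cite[\S10.6]{serre}, there is a closed point $s$ whose Galois group has the same image as $\pi_1(S)$ on $H^2(\tilde X,\Z_2(1))$. In particular $G$ is unchanged.

Since $S$ dominates the moduli space, the monodromy on $H^2_-$ has finite index in the orthogonal group. So every open subgroup of the Galois group at $s$ acts absolutely irreducibly on $H^2_- \otimes \Q_2$. Divisors and automorphisms are defined over finite extensions. Hence at $s$ the lattice $H^2_-$ contains no algebraic classes, and lifts of automorphisms of $X_{\bar s}$ act on it by $\pm1$. By the Torelli theorem $X_s$ is general, and Proposition \ref{criterion} shows that the partners remain distinct over the number field $k(s)$. This completes the proof of the theorem.

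\end{document}
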